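\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}

\title{\bf The number of solutions to Bernoulli's\\ free boundary problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In a ball, the interior Bernoulli problem has exactly two solutions once the prescribed gradient $Q$ exceeds a critical value.
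We prove that the same count holds in every bounded convex domain of $\R^n$, $n\geq3$, as soon as $Q$ times the inradius exceeds a constant depending only on $n$.
Both solutions are convex: one is the maximal solution, and the other is a nearly round, non-degenerate hyperbolic solution.
Nothing is assumed about the shape, topology, energy or Morse index of the solutions, or about the smoothness or eccentricity of the domain.
The proof combines a Heintze--Karcher type estimate, which isolates the nearly round components of a solution, with a Pohozaev identity that moves these components rigidly, and with the convexity of a reduced energy.
\end{abstract}

\section{Introduction}

Given a bounded domain $\Omega\subset\R^n$ and a number $Q>0$, the interior Bernoulli problem consists in finding a non-empty open set $A$ with $\overline A\subset\Omega$ and a function $u$ such that
\begin{equation}\label{bernoulli}
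\left\{
\begin{aligned}
 \Delta u&=0 && \text{in } \Omega\setminus\overline A,\\
 u&=0 && \text{on } \partial\Omega,\\
 u=1,\quad |\nabla u|&=Q && \text{on } \partial A.
\end{aligned}
\right.
\end{equation}
We call $A$ a solution. Solutions are classical: $\partial A$ is a $C^2$ hypersurface, possibly disconnected, and $A$ lies locally on one side of it. They are the critical points of $\Cp_\Omega(A)-Q^2|A|$, where $\Cp_\Omega(A)=\int|\nabla u|^2\,dx$. In electrostatic terms, $A$ is a system of conductors at a common potential in a grounded container, carrying a uniform surface charge.

\begin{example}
Let $n\ge3$ and let $\Omega$ be the unit ball $B_1$. By Alessandrini \cite{Al} and Reichel \cite{Re}, every solution is a concentric ball $B_s$, and $B_s$ is a solution precisely when $Q=(n-2)/(s-s^{n-1})$. Hence there are no, one or two solutions according as $Q$ is below, at or above a critical value. As $Q$ increases, one of the two expands toward $\Omega$ and the other shrinks toward the origin. They are called elliptic and hyperbolic, respectively.
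\end{example}

How much of this picture survives in a general convex domain? The question goes back to Flucher and Rumpf \cite{FR} and motivates the work of Henrot and Onodera \cite{HO}.

The expanding solutions are well understood. Acker \cite{Ac}, Henrot and Shahgholian \cite{HS} and Cardaliaguet and Tahraoui \cite{CT2} showed that solutions exist exactly when $Q$ is at least a critical value $Q_*(\Omega)$, that there is then a maximal solution, and that this solution is convex and increases continuously with $Q$. At $Q=Q_*(\Omega)$ the solution is unique \cite{CT2}; see also Bianchini and Salani \cite{BS}.

Much less is known about the other solutions, which are in general out of reach of comparison arguments and of the minimization theory of Alt and Caffarelli \cite{AC}. Flucher and Rumpf conjectured that a hyperbolic family shrinks to the harmonic center. Henrot and Onodera proved that a given non-degenerate monotone hyperbolic solution can be continued to a local foliation. Such local arguments cannot count solutions, since they do not see solutions with many components, necks or handles.

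\bigskip

Here we determine all solutions for $n\geq3$, in every convex domain, except when $Q$ is within a dimensional factor of $Q_*(\Omega)$. To state the result, let $\nu$ be the normal pointing out of $A$, and let $H$ be the sum of the principal curvatures of $\partial A$, positive for a ball. Following \cite{FR,HO}, consider the linearized problem
\begin{equation}\label{linear}
 \Delta p=0 \ \text{ in } \Omega\setminus\overline A,\qquad p=0 \ \text{ on } \partial\Omega,\qquad -\partial_\nu p-Hp=\lambda \ \text{ on } \partial A .
\end{equation}
A solution $A$ is \emph{non-degenerate} if $\lambda=0$ forces $p=0$. It is then \emph{hyperbolic} if the solution for $\lambda=1$ satisfies $\int_{\partial A}p\,d\sigma<0$. We fix $\alpha\in(0,1)$, and write $\Sp$ for the unit sphere and $r_\Omega$ for the inradius of $\Omega$.

\begin{theorem}\label{main}
For each $n\geq3$ there is a constant $C_n$ with the following property. If $\Omega\subset\R^n$ is a bounded convex domain and $Q\geq C_n/r_\Omega$, then \eqref{bernoulli} has exactly two solutions $A_{\rm h}\subset A_{\rm e}$, and both are convex.
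\begin{enumerate}[(A)]
\item $A_{\rm e}$ is the maximal solution.
\item $A_{\rm h}$ is non-degenerate and hyperbolic, and
\[
 \partial A_{\rm h}=\Big\{z+\frac{n-2+\rho(\omega)}{Q}\,\omega \ \Big|\ \omega\in\Sp\Big\}
\]
with $\|\rho\|_{C^{2,\alpha}(\Sp)}\leq C_n(Qr_\Omega)^{2-n}$ and $\dist(z,\partial\Omega)\geq r_\Omega/C_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
There is no solution for $Q\leq 1/r_\Omega$ (see \cite{HS} or Lemma \ref{basic}), so the theorem covers all $Q\geq C_nQ_*(\Omega)$. We do not settle the remaining range $Q_*(\Omega)<Q<C_n/r_\Omega$, and we do not compute $C_n$. For fixed $\Omega$, the solutions $A_{\rm h}$ form a smooth family shrinking to the harmonic center as $Q\to\infty$ (Remark \ref{center}).
\end{remark}

The main difficulty is that $\Omega$ may be arbitrarily long. Then there is no a priori bound for the area of $\partial A$ or for the number of its components. Moreover, the force pushing a small component toward the middle of $\Omega$ can be smaller than any power of $1/(Qr_\Omega)$, so an asymptotic expansion does not determine its sign.

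We split a solution into its isolated, nearly round components, called bubbles, and a remainder $A'$. The subharmonicity of $|\nabla u|^{(n-2)/(n-1)}$ and the normal map of Montiel and Ros \cite{MR} show that $A'$ has a definite volume deficit relative to its area. Related tools were used for the symmetry of the exterior problem by Garofalo and Sartori \cite{GS} and Poggesi \cite{Po}. We then test the equation with a vector field that dilates $A'$ and translates each bubble. Without bubbles, this gives the usual Pohozaev identity (see Djit\'e and Seck \cite{DS}). For point masses, it gives the identity by which Grossi and Takahashi \cite{GT} excluded multiple concentration in semilinear problems on convex domains. The remaining term is the force exerted on a bubble by its own image charge. We control its sign by proving, from an inequality of Borell \cite{Bo}, that the reduced energy of one bubble is a convex function of its position.

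Section \ref{s-pot} collects some facts on potentials. In Section \ref{s-max} we show that only the maximal solution can contain a ball of radius $(8n+3)/Q$. Section \ref{s-red} treats the reduced energy and constructs $A_{\rm h}$. The volume estimate is proved in Section \ref{s-vol}, and Theorem \ref{main} in Section \ref{s-count}.

\section{Potentials and the first variation}\label{s-pot}

From now on $\Omega$ is bounded and convex, and we rescale so that $Q=1$. The hypothesis of Theorem \ref{main} then says that $r_\Omega$ is large. Unless indicated otherwise, positive constants $c,C$ depend only on $n$. We put
\[
 a:=n-2,\qquad \beta:=\frac{n-2}{n-1},\qquad d(x):=\dist(x,\partial\Omega),\qquad U(x):=\min\{1,(a/|x|)^{a}\}.
\]
Note that $|\nabla U|=1$ on $\partial B_a$. The Green function of $\Omega$ is $G(x,y)=\Gamma(x-y)-h(x,y)$, where $\Gamma$ is the fundamental solution of $-\Delta$, and $G\mu$ denotes the potential of a measure $\mu$.

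For a solution $A$ we write $D:=\Omega\setminus\overline A$ and extend $u$ by $1$ to $A$. Then $0<u<1$ in $D$, and
\[
 u=G\mu,\qquad \mu:=\text{the surface measure }\sigma\text{ of }\partial A .
\]
By Kinderlehrer and Nirenberg \cite{KN}, $\partial A$ is smooth and $u|_D$ is smooth up to $\partial A$.

\begin{lemma}\label{basic}
Every solution satisfies $u\leq d$ in $\Omega$, $|\nabla u|\leq1$ in $D$, and $H\geq0$ on $\partial A$.
\end{lemma}

\begin{proof}
Let $\delta:=\min_{\overline A}d$, attained at $x_0\in\partial A$. The maximum principle gives $u\leq\dist(\cdot,P)/\delta$ for each supporting hyperplane $P$ of $\Omega$. Thus $u\leq d/\delta$, with equality at $x_0$. Hence $1=|\nabla u(x_0)|\geq1/\delta$, and $u\leq d$.

For small $y$, the function $u(x+y)-u(x)$ is harmonic in $D\cap(D-y)$. It is at most $0$ if $x\in\partial A$ or $x+y\in\partial\Omega$, at most $|y|$ if $x\in\partial\Omega$, and at most $(1+o(1))|y|$ if $x+y\in\partial A$. Therefore $|\nabla u|\le1$. Finally, $\Delta u=0$ gives
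\begin{equation}\label{dnu}
 \partial_\nu|\nabla u|=-H\quad\text{on }\partial A,
\end{equation}
so $H\geq0$.
\end{proof}

For $z\in\overline\Omega$ we define
\[
 \Theta_z(x,y):=(x-z)\cdot\nabla_xh+(y-z)\cdot\nabla_yh+a\,h .
\]
This kernel is symmetric and harmonic in each variable. By the homogeneity of $\Gamma$,
\begin{equation}\label{dilation}
 (x-z)\cdot\nabla_xG+(y-z)\cdot\nabla_yG=-aG-\Theta_z .
\end{equation}

\begin{lemma}\label{theta}
For $z\in\Omega$ we have $\Theta_z\geq d(z)\,|\nabla_xh+\nabla_yh|$ in $\Omega\times\Omega$.
\end{lemma}

\begin{proof}
For $\zeta\in\overline\Omega$ and $t\geq1$, the domain $\zeta+t(\Omega-\zeta)$ contains $\Omega$. Comparing the Green functions,
\[
 h(x,y)\geq t^{-a}h\big(\zeta+t^{-1}(x-\zeta),\,\zeta+t^{-1}(y-\zeta)\big).
\]
Differentiation at $t=1$ gives $\Theta_\zeta\geq0$. Now take $\zeta=z+d(z)e$ with $e\in\Sp$ arbitrary.
\end{proof}

\begin{lemma}\label{variation}
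Let $K\subset\Omega$ be the closure of an open set of class $C^{2,\alpha}$, and let $\mu=m\,\sigma$ be its equilibrium measure, so that $G\mu=1$ on $K$. For every Lipschitz vector field $X$ on $\partial K$,
\[
 -\int_{\partial K}m^2X\cdot\nu\,d\sigma=\iint\big(X(x)\cdot\nabla_xG+X(y)\cdot\nabla_yG\big)\,d\mu(x)\,d\mu(y).
\]
\end{lemma}

\begin{proof}
The inner and outer gradients of $G\mu$ on $\partial K$ are $0$ and $-m\nu$. By the jump relations, their mean $-m\nu/2$ is the principal value of $\int\nabla_xG\,d\mu(y)$, and the truncated integrals converge uniformly. Multiply by $2X$, integrate against $\mu$, and symmetrize in $x$ and $y$. The resulting kernel is $O(|x-y|^{2-n})$, hence integrable.
\end{proof}

\section{Characterization of the maximal solution}\label{s-max}

Minkowski combinations of level sets were used for convex solutions in \cite{CT2,BS}. In the next proof we combine an arbitrary solution with a radial function. Set $R:=8n+3$.

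\begin{proposition}\label{maximal}
A solution that contains a closed ball of radius $R$ contains every solution.
\end{proposition}

\begin{proof}
Let $A_1,A_2$ be solutions with potentials $u_1,u_2$, and suppose $\overline{B_R}\subset A_2$. The function $b(s):=8n+2(1-s)+(1-s)^2$ satisfies, on $[0,1]$,
\begin{equation}\label{b}
 b\leq R,\qquad b'\leq b'(1)=-2,\qquad b''>(n-1)b'^2/b .
\end{equation}
For $0<t\leq1$, $y\in\overline\Omega$ and $|e|\leq1$, put
\[
 x:=(1-t)y+t\,b(u_1(y))\,e\in\Omega,\qquad \Phi(y,e):=u_2(x)-u_1(y).
\]
Call $t$ admissible if, for all $e$, we have $x\in A_2$ when $y\in\overline{A_1}$, and $\Phi>0$ when $y\notin\overline{A_1}$. Clearly $t=1$ is admissible. The admissible set is open, because the first condition extends to $y$ near $\overline{A_1}$, where it implies the second. We show that it is closed in $(0,1]$. Letting $t\to0$ then gives $u_1\leq u_2$, which proves the proposition.

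Let $t\in(0,1)$ be a limit of admissible values, so that $\Phi\geq0$.

Suppose first that $y\in\overline{A_1}$ and $x\in\partial A_2$. Since $(1-t)\overline{A_1}+tb(1)\overline{B_1}\subset\overline{A_2}$, we have $y\in\partial A_1$, and $e$ is the outer unit normal both to $A_1$ at $y$ and to $A_2$ at $x$. Replacing $y$ by $y+\tau e$, $\tau>0$, lowers $u_1$ by $\tau+o(\tau)$ and moves $x$ by $(1+t)\tau e+o(\tau)$. Then $\Phi=-t\tau+o(\tau)<0$, a contradiction.

Suppose next that $\Phi(y,e)=0$ with $y\notin\overline{A_1}$. Then $s:=u_1(y)=u_2(x)\in(0,1)$, so $u_1$ and $u_2$ are harmonic near $y$ and $x$, respectively. On the closed ball of center $(1-t)y$ and radius $tb(s)$, the function $u_2$ is superharmonic, non-constant, and minimal at $x$. By Hopf's lemma, $|e|=1$ and $\nabla u_2(x)=-\gamma_2e$ with $\gamma_2>0$. The condition $\nabla_y\Phi=0$ then gives $\nabla u_1(y)=-\gamma_1e$ with $\gamma_1\neq0$ and
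\[
 \frac1{\gamma_2}=\frac{1-t}{\gamma_1}+t|b'(s)| .
\]
Choose an orthonormal basis $\xi_1,\dots,\xi_n$ with $\xi_n=e$. With $k:=|b'(s)|/b(s)$, consider the curves
\[
 y_j(\tau):=y+\frac{\tau\xi_j}{\gamma_1},\qquad e_j(\tau):=e\cos k\tau+\xi_j\sin k\tau\quad(j<n),\qquad e_n(\tau):=e .
\]
The corresponding curves $x_j(\tau)$ satisfy $x_j'(0)=\xi_j/\gamma_2$. Since $\Delta u_1(y)=0$, we also have $\sum_jx_j''(0)=t\,(b''-(n-1)b'^2/b)\,e$. Using $\Delta u_2(x)=0$ and \eqref{b}, we find
\[
 \sum_{j=1}^n\frac{d^2}{d\tau^2}\Phi(y_j,e_j)\Big|_{\tau=0}=-t\gamma_2\Big(b''-(n-1)\frac{b'^2}{b}\Big)<0 .
\]
This is impossible at a minimum of $\Phi$.
\end{proof}

\begin{corollary}\label{large}
If $r_\Omega>4R$, exactly one solution $A_{\rm e}$ contains a closed ball of radius $R$. It is convex and contains all other solutions.
\end{corollary}

\begin{proof}
It suffices to find a convex solution containing such a ball. We may assume $\overline{B_{4R}}\subset\Omega$. Exhaust $\Omega$ by smooth convex domains $\Omega_j\supset \overline{B_{4R}}$. The capacitary potential of $B_{2R}$ in $B_{4R}$, extended by zero, is a subsolution in $\Omega_j$: it is Lipschitz, subharmonic outside $\overline{B_{2R}}$, zero on $\partial\Omega_j$, and has gradient at most $1$ on $\partial B_{2R}$.

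By \cite{HS} (see also \cite{BS}), a convex $C^1$ domain admitting a subsolution has a convex classical solution lying above all subsolutions. This gives convex solutions $A_j\supset B_{2R}$ in $\Omega_j$, at distance at least $1$ from $\partial\Omega_j$. Their boundaries are uniformly Lipschitz, hence uniformly smooth by Caffarelli \cite{Ca} and \cite{KN}. A subsequence converges to the required solution in $\Omega$.
\end{proof}

\section{Convexity of the reduced energy}\label{s-red}

Let $\Pi$ be the $L^2(\Sp)$-projection that removes the spherical harmonics of degree one, and let $\mathcal X:=\Pi C^{2,\alpha}(\Sp)$. For small $\rho\in\mathcal X$, the set
\[
 A_\rho:=\{r\omega\mid \omega\in\Sp,\ 0\leq r<a+\rho(\omega)\}
\]
is convex. We identify functions on $\partial A_\rho$ with functions on $\Sp$. Let $\mathcal W$ be the space of bounded harmonic functions on $B_{3a}$, and $\mathcal K$ the space of bounded functions on $B_{3a}\times B_{3a}$ that are harmonic in each variable. Both carry the supremum norm.

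For small $(\rho,k,w)\in\mathcal X\times\mathcal K\times\mathcal W$, we define $m=m(\rho,k,w)\in C^{1,\alpha}(\Sp)$ by
\begin{equation}\label{density}
 \int_{\partial A_\rho}\big(\Gamma(x-y)-k(x,y)\big)m(y)\,d\sigma(y)=1-w(x)\qquad(x\in\partial A_\rho).
\end{equation}
The single layer operator $C^{1,\alpha}(\Sp)\to C^{2,\alpha}(\Sp)$ is invertible at $\rho=0$ and depends analytically on $\rho\in C^{2,\alpha}(\Sp)$, by Lanza de Cristoforis and Rossi \cite{LR}. Hence $m$ is a smooth map, and $m(0,0,0)=1$.

If $\varphi$ is a spherical harmonic of degree $l$, the variation $\varphi$ of $\partial B_a$ changes the potential by $(a/r)^{l+a}\varphi$ to first order. By \eqref{dnu},
\begin{equation}\label{symbol}
 \partial_\rho m(0,0,0)[\varphi]=\Big(\frac{l+a}{a}-\frac{n-1}{a}\Big)\varphi=\frac{l-1}{a}\,\varphi .
\end{equation}
This is the exterior Dirichlet-to-Neumann operator minus a constant, and it is an isomorphism from $\mathcal X$ onto $\Pi C^{1,\alpha}(\Sp)$. By the implicit function theorem, the small solutions of
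\begin{equation}\label{projected}
 \Pi\big[(m(\rho,k,w)^2-1)(a+\rho)^{n-1}\big]=0
\end{equation}
are exactly $\rho=\mathcal R(k,w)$, for a smooth map $\mathcal R$ with $\mathcal R(0,0)=0$. Neither $m$ nor $\mathcal R$ depends on $\Omega$.

The domain enters through $k_z(x,y):=h(z+x,z+y)$. Comparison with an inscribed ball and with a supporting half-space shows that
\begin{equation}\label{hbound}
 c\,d(z)^{-a}\leq k_z\leq C\,d(z)^{-a}\quad\text{on }B_{4a}\times B_{4a},\qquad\text{if }d(z)\geq 8a .
\end{equation}
For $d(z)$ large we may therefore set
\[
 \rho_z:=\mathcal R(k_z,0),\qquad J(z,\rho):=\Cp_\Omega(z+A_\rho)-|A_\rho|,\qquad E(z):=J(z,\rho_z),
\]
and $\|\rho_z\|_{\mathcal X}\leq Cd(z)^{-a}$. The equilibrium measure $\mu_{z,\rho}$ of $z+\overline{A_\rho}$ has density $m=m(\rho,k_z,0)$. Hadamard's formula and Lemma \ref{variation} give
\begin{align}
 \partial_\rho J[\varphi]&=\int_{\Sp}(m^2-1)(a+\rho)^{n-1}\varphi\,d\omega,\label{Jrho}\\
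 \nabla_zJ&=\int_{\partial A_\rho}(m^2-1)\,\nu\,d\sigma=\iint(\nabla_xh+\nabla_yh)\,d\mu_{z,\rho}\,d\mu_{z,\rho}.\label{Jz}
\end{align}
In particular, $\partial_\rho J(z,\rho_z)=0$ on $\mathcal X$, and $\nabla E(z)=\nabla_zJ(z,\rho_z)$.

The Hessian of $E$ consists of the second derivative of $J$ under a rigid translation and a correction caused by the change of shape. The next proposition shows that the first term dominates.

\begin{proposition}\label{gain}
For every $M>0$ there is $\Lambda=\Lambda(n,M)$ such that the following holds. Let $d(z)\geq\Lambda$ and $\xi\in\R^n$, and put
\[
 \kappa(s):=\Cp_\Omega(z+s\xi+A_{\rho_z}),\qquad \dot m_\xi:=\partial_s\,m(\rho_z,k_{z+s\xi},0)\big|_{s=0}.
\]
Then $\kappa''(0)\geq M\|\dot m_\xi\|_{C^{1,\alpha}}^2$. Moreover, $\kappa''(0)>0$ if $\xi\neq0$.
\end{proposition}

\begin{proof}
\underline{\it Step 1.}
Let $K:=\overline{A_{\rho_z}}$, and let $u(\cdot,s)$ be its capacitary potential in $\Omega-z-s\xi$. We write $u,\dot u,\ddot u$ for this function and its $s$-derivatives at $s=0$. Then $\dot u$ and $\ddot u$ are harmonic outside $K$ and vanish on $\partial K$, and
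\[
 \dot m_\xi=-\partial_\nu\dot u,\qquad \kappa''(0)=-\int_{\partial K}\partial_\nu\ddot u\,d\sigma .
\]
Fix $L\geq8a$. As $d(z)\to\infty$, the Schauder estimates show that $u-(a/r)^a$ tends to zero in $C^2(\overline{B_{3L}\setminus K})$, uniformly in $\Omega$. Here $r=|x|$. Thus, for $\Lambda$ large in terms of $n$ and $L$, we have $u_r<0$ on this set, and $f:=r^{n-1}|\nabla u|^2/u$ is as close as we wish in $C^1$ to $a^n/r$.

Borell's inequality \cite{Bo} (see also \cite{CT2}) states the following. Let $u_0,u_1$ be the capacitary potentials of convex bodies $K_0,K_1$ in bounded convex domains $\Omega_0,\Omega_1$. Let $u_t$ be that of $(1-t)K_0+tK_1$ in $(1-t)\Omega_0+t\Omega_1$, where $0<t<1$. Then
\[
 u_t((1-t)x+ty)\geq\min\{u_0(x),u_1(y)\}.
\]
Consequently $u(x,s)$ is quasi-concave jointly in $(x,s)$. Its Hessian is therefore non-positive on the vector $(-(\dot u/u_r)\,x/r,\,1)$, which is tangent to its level set. This means
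\begin{equation}\label{ray}
 \ddot u\leq\frac{2\dot u\,\dot u_r}{u_r}-\frac{u_{rr}\,\dot u^2}{u_r^2}=\partial_r\Big(\frac{\dot u^2}{u_r}\Big)\qquad\text{in }B_{3L}\setminus K .
\end{equation}

\underline{\it Step 2.}
Let $\tau:=(a/(2L))^a$. Let $F\in C^2$ vanish for $t\leq\tau$ and satisfy $F''(t)=t^{-1}(1-\tau/t)$ for $t\geq\tau$. Then $0<F(1)\leq\log(1/\tau)$, and $F(u)$ vanishes near $\partial B_{3L}$. Put
\[
 \chi:=r^{n-1}\Delta F(u)=f\cdot(1-\tau/u)_+ .
\]
We have $-\chi_r\geq-f_r(1-\tau/u)_+\geq0$. In particular, $|\chi_r|/|u_r|\geq cL^{n-3}$ for $L/2\leq r\leq L$. Green's formula, \eqref{ray} and an integration by parts along rays now give
\[
 F(1)\,\kappa''(0)=-\iint\ddot u\,\chi\,dr\,d\omega\geq\iint\frac{|\chi_r|}{|u_r|}\,\dot u^2\,dr\,d\omega\geq cL^{n-3}\int_{L/2}^L\!\int_{\Sp}\dot u^2\,d\omega\,dr .
\]
Extended by zero to $K$, the function $\dot u^2$ is subharmonic. With the Schauder estimates near $\partial K$, we obtain
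\begin{equation}\label{kappa}
 \kappa''(0)\geq\frac{cL^{n-2}}{\log L}\,\sup_{B_{2a}}\dot u^2\geq\frac{c'L^{n-2}}{\log L}\,\|\dot m_\xi\|^2_{C^{1,\alpha}} .
\end{equation}
The first assertion follows by taking $L$ large.

\underline{\it Step 3.}
If $\kappa''(0)=0$, then $\dot u\equiv0$ by \eqref{kappa} and analyticity. Differentiate the representation
\[
 u(x,s)=\int_{\partial K}G(z+s\xi+x,z+s\xi+y)\,m(\rho_z,k_{z+s\xi},0)(y)\,d\sigma(y).
\]
Since $|\nabla_yG|\leq CG$ for $x$ near the outer boundary, we find $\dot u=\xi\cdot\nabla u+O(u)$ there. Hence $\xi\cdot\nabla u=O(u)$. If $\xi\neq0$, Gronwall's inequality prevents $u$ from reaching zero along a ray in direction $\xi$, which is absurd.
\end{proof}

\begin{proposition}\label{reduced}
There is $\Lambda=\Lambda(n)$ such that the following holds when $r_\Omega$ is large in terms of $n$.
\begin{enumerate}[(i)]
\item $D^2E>0$ on the convex set $\{d\geq\Lambda\}$, and $E$ attains its minimum over this set at an interior point $z_0$ with $d(z_0)\geq cr_\Omega$.
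\item For $d(z)\geq\Lambda$, the set $z+A_{\rho_z}$ is a solution if and only if $z=z_0$.
\item The solution $A_{\rm h}:=z_0+A_{\rho_{z_0}}$ is non-degenerate and hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Proposition \ref{gain} with a large dimensional constant $M$, and enlarge $\Lambda$ as needed.

(i) Differentiating \eqref{Jrho} and \eqref{projected} in $z$ gives
\begin{equation}\label{mixed}
 |\partial_z\partial_\rho J[\xi,\varphi]|\leq C\|\dot m_\xi\|\,\|\varphi\|,\qquad \|\partial_\xi\rho_z\|\leq C\|\dot m_\xi\| .
\end{equation}
Hence $D^2E[\xi,\xi]\geq\kappa''(0)-C\|\dot m_\xi\|^2\geq\kappa''(0)/2>0$ for $\xi\neq0$.

Let $J_\infty(\rho):=\Cp_{\R^n}(A_\rho)-|A_\rho|$. Since $J_\infty'(0)=0$, we have $J_\infty(\rho_z)=J_\infty(0)+O(d(z)^{-2a})$. Let $\mu_\infty$ be the equilibrium measure of $z+\overline{A_{\rho_z}}$ in $\R^n$. Integrating $G\mu_{z,\rho_z}=1$ against $\mu_\infty$ gives
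\begin{equation}\label{expansion}
 E(z)-J_\infty(0)=\iint h\,d\mu_{z,\rho_z}\,d\mu_\infty+O(d(z)^{-2a}).
\end{equation}
By \eqref{hbound}, this lies between $c\,d(z)^{-a}$ and $C\,d(z)^{-a}$. Thus the minimum point satisfies $d(z_0)\geq cr_\Omega>\Lambda$.

(ii) By \eqref{projected}, $(m^2-1)(a+\rho_z)^{n-1}=v\cdot\omega$ for some $v\in\R^n$. By \eqref{Jz},
\[
 \nabla E(z)=\int_{\Sp}(v\cdot\omega)\,\frac{\nu}{\nu\cdot\omega}\,d\omega .
\]
As $\nu$ is close to $\omega$, this vanishes if and only if $v=0$, that is, $m\equiv1$.

(iii) Let $p$ solve \eqref{linear} with a constant $\lambda$. On $\partial A_{\rm h}$ we can write $p=\xi\cdot\nu+\varphi\,\omega\cdot\nu$ with $\xi\in\R^n$ and $\varphi\in\mathcal X$. Thus $p$ is the normal velocity of the variation $(\xi,\varphi)$ of $(z,\rho)$. At a solution, the corresponding variation of $|\nabla u|$ is $-\partial_\nu p-Hp$ (cf.\ \cite[Section 3]{HO}). Hence
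\[
 \dot m_\xi+\partial_\rho m[\varphi]=\lambda .
\]
Applying $\Pi$ and using \eqref{symbol}, we get
\begin{equation}\label{phi}
 \|\varphi+a\lambda\|\leq C\|\dot m_\xi\|+C\Lambda^{-a}|\lambda| .
\end{equation}
Differentiating \eqref{Jz} in the direction $(\xi,\varphi)$, we get
\[
 \kappa''(0)+\partial_z\partial_\rho J[\xi,\varphi]=2\lambda\int_{\partial A_{\rm h}}\xi\cdot\nu\,d\sigma=0 .
\]
By \eqref{mixed}, $M\|\dot m_\xi\|^2\leq\kappa''(0)\leq C\|\dot m_\xi\|(|\lambda|+\|\dot m_\xi\|)$. Therefore $\|\dot m_\xi\|\leq C|\lambda|/M$.

If $\lambda=0$, then $\varphi=0$ and $\kappa''(0)=0$, so $\xi=0$ and $p=0$. If $\lambda=1$, then $\varphi<0$ by \eqref{phi}, so $\int p\,d\sigma=\int\varphi\,\omega\cdot\nu\,d\sigma<0$.
\end{proof}

\section{Volume estimate outside the bubbles}\label{s-vol}

In this section $A$ is an arbitrary solution. With $z_0$ from Proposition \ref{reduced}, we set
\[
 d_0:=d(z_0),\qquad \Theta:=\Theta_{z_0},\qquad \theta(x):=\int\Theta(x,y)\,d\mu(y).
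\]
The function $\theta$ is non-negative and harmonic in $\Omega$.

\begin{definition}[Bubbles]
A component of $A$ is an $\varepsilon$-bubble if it has the form $z+A_\rho$ with $\rho\in\mathcal X$ and $\|\rho\|\leq\varepsilon$, and the ball $B_{1/\varepsilon}(z)$ lies in $\Omega$ and meets no other component.
\end{definition}

We always take $\varepsilon$ small in terms of $n$. Let $A_i=z_i+A_{\rho_i}$, $1\leq i\leq N$, be the $\varepsilon$-bubbles, where possibly $N=0$. Let $A'$ be the union of the other components, and write accordingly
\[
 \mu=\mu'+\sum_i\mu_i,\qquad w_i:=G(\mu-\mu_i).
\]
Each $w_i$ is non-negative and harmonic in $B_{1/\varepsilon}(z_i)$, and $w_i(z_i)=1-G\mu_i(z_i)\leq C\varepsilon$. By Harnack's inequality,
\begin{equation}\label{wi}
 |w_i-w_i(z_i)|+|\nabla w_i|\leq C\varepsilon\,w_i(z_i)\qquad\text{in }\overline{B_{3a}(z_i)} .
\end{equation}

The ball $B_a$ satisfies $n|B_a|=a\,\sigma(\partial B_a)$. We show that $A'$ falls short of this ratio by a definite amount, up to a term caused by $\partial\Omega$.

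\begin{proposition}\label{volume}
There are $\eta>0$ and $C_\varepsilon$, depending only on $n$ and $\varepsilon$, such that every solution containing no closed ball of radius $R$ satisfies
\[
 n|A'|\leq(1-\eta)\,a\,\sigma(\partial A')+\frac{C_\varepsilon}{d_0}\int\theta\,d\mu' .
\]
\end{proposition}

The proof rests on two lemmas. The first shows that $\theta/d_0$ controls the points where the mean curvature is smaller than that of $B_a$, as well as the points close to $\partial\Omega$.

\begin{lemma}\label{curvature}
\begin{enumerate}[(i)]
\item There is a function $g\geq0$ on $\partial A$ with $G(g\mu)\leq\theta$ such that, for every $\eta\in(0,1)$,
\[
 \beta H\geq1-\eta-C_\eta\,g/d_0\qquad\text{on }\partial A .
\]
\item If $x\in\partial A$ and $d(x)\leq T$, then $\theta(x)\geq c_T\,d_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\hat\theta$ equal $\theta$ on $\overline A$, be harmonic in $D$, and vanish on $\partial\Omega$. Then $\psi:=\theta-\hat\theta$ satisfies $0\leq\psi\leq\theta$ and vanishes on $\overline A$. With $g:=\partial_\nu\psi\geq0$, we have $G(g\mu)=\hat\theta\leq\theta$.

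For $y\in\partial A$ and $x$ near $\partial\Omega$, the function $G(x,\cdot)$ is positive and harmonic in $B_{1/2}(y)$, so $|\nabla_yG|\leq CG$. Since $\nabla_xG=-\nabla_yG-(\nabla_xh+\nabla_yh)$, Lemma \ref{theta} gives
\[
 |\nabla u|\leq\theta/d_0+Cu\qquad\text{near }\partial\Omega .
\]
Choose $C_\eta$ such that $t^\beta\leq\eta+C_\eta t$ for $t\geq0$. By Stein and Weiss \cite{SW}, $|\nabla u|^\beta$ is subharmonic in $D$. The maximum principle therefore yields
\begin{equation}\label{P}
 |\nabla u|^\beta\leq u+\eta(1-u)+C_\eta\,\psi/d_0\qquad\text{in }D ,
\end{equation}
with equality on $\partial A$. Taking the normal derivative and using \eqref{dnu} proves (i).

(ii) Put $\eta:=e^{-T}/4$. Follow the segment from $x$ toward a nearest point of $\partial\Omega$ until $d=2\eta$. On this segment $\theta\leq C_T\theta(x)$, by Harnack's inequality in $B_{d(x)}(x)$. At its points in $D$, Lemma \ref{basic} and \eqref{P} give
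\[
 |\nabla u|\leq|\nabla u|^\beta\leq u+\delta,\qquad \delta:=\eta+C_\eta C_T\,\theta(x)/d_0 .
\]
Since $u=1$ at all other points, $u+\delta\geq e^{-T}=4\eta$ at the end of the segment. There we also have $u\leq d=2\eta$. Thus $\delta\geq2\eta$, which is (ii).
\end{proof}

For $x\in\partial A$, let $\tau(x)$ be the radius of the largest ball in $A$ tangent to $\partial A$ at $x$. The principal curvatures satisfy $\kappa_j\leq1/\tau$, and we put
\[
 \ell(x):=\int_0^{\tau(x)}\prod_{j=1}^{n-1}(1-t\kappa_j(x))\,dt .
\]
Each point of $A'$ has the form $x-t\nu(x)$ with $x\in\partial A'$ and $0<t\leq\tau(x)$. As in \cite{MR}, the area formula and the arithmetic-geometric mean inequality give
\begin{equation}\label{HK}
 |A'|\leq\int\ell\,d\mu',\qquad \ell\leq\int_0^{\tau}\Big(1-\frac{tH}{n-1}\Big)^{n-1}dt .
\end{equation}
The second lemma says that if $\ell$ is almost extremal at a single point, then this point lies on a bubble.

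\begin{lemma}\label{rigidity}
There is $\eta=\eta(n,\varepsilon)\in(0,1)$ such that every $x\in\partial A$ with
\[
 d(x)\geq1/\eta,\qquad \beta H(x)\geq1-\eta,\qquad n\ell(x)\geq(1-\eta)a
\]
lies on the boundary of an $\varepsilon$-bubble.
\end{lemma}

\begin{proof}
Consider domains $\Omega_j$, solutions $A^j$ with potentials $u_j$, and points $x_j$ satisfying these inequalities with $\eta_j\to0$. It suffices to prove the conclusion along a subsequence.

\underline{\it Step 1.}
At $x_j$, \eqref{HK} gives
\[
 (1-\eta_j)a\leq n\ell\leq\frac{a}{\beta H}\Big(1-\Big(1-\frac{\tau H}{n-1}\Big)^n\Big).
\]
Hence $\beta H(x_j)\to1$ and $\tau_j:=\tau(x_j)\to a$. After a translation, $B_{\tau_j}\subset A^j$ and $x_j\in\partial B_{\tau_j}$. Moreover $B_{L_j}\subset\Omega_j$ with $L_j\to\infty$.

Let $U_j$ be the capacitary potential of $B_{\tau_j}$ in $B_{L_j}$. The function $v_j:=u_j-U_j$ is non-negative, vanishes on $\overline{B_{\tau_j}}$, and is superharmonic in $B_{L_j}\setminus\overline{B_{\tau_j}}$. It satisfies
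\[
 \partial_\nu v_j(x_j)=|\nabla U_j(x_j)|-1\to0 .
\]
The $v_j$ are uniformly Lipschitz, so a subsequence converges locally uniformly. If the limit were not zero, it would be positive outside $\overline{B_a}$. Then $v_j$ would be bounded below on $\partial B_{2a}$, and a radial barrier in $B_{2a}\setminus B_{\tau_j}$ would keep $\partial_\nu v_j(x_j)$ away from zero. Thus, locally uniformly,
\begin{equation}\label{trap}
 1-U-o(1)\leq1-u_j\leq\dist(\cdot,B_{\tau_j}),
\end{equation}
where the upper bound comes from $|\nabla u_j|\leq1$.

\underline{\it Step 2.}
Fix $T>2a$. By \eqref{trap}, $\partial A^j\cap B_T$ lies in an $o(1)$-neighborhood of $\partial B_a$. Given $\delta>0$, \eqref{trap} also provides $s=s(n,\delta)>0$ such that, for large $j$ and each $y\in\partial A^j\cap B_T$,
\[
 \big((x-y)\cdot e-\delta s\big)_+\leq1-u_j(x)\leq\big((x-y)\cdot e+\delta s\big)_+\quad\text{in }B_s(y),\qquad e:=y/|y| .
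\]
By De Silva's theorem \cite{De}, for a dimensional $\delta$ this implies that $\partial A^j\cap B_{s/2}(y)$ is a graph in direction $e$ with a uniform $C^{1,\gamma}$ bound, for some $\gamma>0$. The hodograph transform \cite{KN} and the Schauder estimates then bound all higher derivatives uniformly. Hence $A^j\cap B_T$ is bounded by a radial graph $r=a+\tilde\rho_j(\omega)$ with $\tilde\rho_j\to0$ in $C^\infty(\Sp)$.

Moving the center to $z$ changes the graph function by $-z\cdot\omega$, up to terms of higher order. By the implicit function theorem, a shift of size $o(1)$ puts it in $\mathcal X$. Taking $T=2/\varepsilon$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{volume}]
Take $\eta$ from Lemma \ref{rigidity}, and let
\[
 Z:=\{x\in\partial A'\mid n\ell(x)\geq(1-\eta)a\}.
\]
At each point of $Z$, either $d<1/\eta$ or $\beta H<1-\eta$. Lemma \ref{curvature}, applied with $T=1/\eta$ and with $\eta/2$, gives $\theta+g\geq c_\varepsilon d_0$ on $Z$. Since $H\geq0$, we have $\ell\leq\tau\leq R$ everywhere. Thus \eqref{HK} yields
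\[
 n|A'|\leq(1-\eta)\,a\,\sigma(\partial A')+\frac{nR}{c_\varepsilon d_0}\int(\theta+g)\,d\mu' .
\]
It remains to estimate $\int g\,d\mu'$. On each sphere $\partial B_{3a}(z_i)$,
\[
 G(\mu-\mu')\leq u=G\mu_i+w_i\leq3^{-a}+C\varepsilon\leq\tfrac12 .
\]
By the maximum principle, $G(\mu-\mu')\leq1/2$ outside these balls. Hence $G\mu'\geq1/2$ on $\partial A'$, and by the symmetry of $G$,
\[
 \int g\,d\mu'\leq2\int(G\mu')\,g\,d\mu=2\int G(g\mu)\,d\mu'\leq2\int\theta\,d\mu' .\qedhere
\]
\end{proof}

\section{Exact number of solutions}\label{s-count}

We keep the notation of Section \ref{s-vol} and assume $\varepsilon\leq1/\Lambda$, with $\Lambda$ from Proposition \ref{reduced}. On a bubble we have $G\mu_i=1-w_i$. This is \eqref{density} with $m\equiv1$, $k=k_{z_i}$ and $w=w_i(z_i+\cdot)$. All three data $\rho_i,k,w$ are $O(\varepsilon)$, so
\begin{equation}\label{shape}
 \rho_i=\mathcal R\big(k_{z_i},w_i(z_i+\cdot)\big).
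\end{equation}
The interaction of a bubble with its own image charge is measured by
\[
 S_i:=\iint q_i\,d\mu_i\,d\mu_i,\qquad q_i:=(z_i-z_0)\cdot(\nabla_xh+\nabla_yh).
\]
In the next estimate it is essential that the error is proportional to $w_i(z_i)$, which can be arbitrarily small, and that it does not involve $|z_i-z_0|$.

\begin{lemma}\label{self}
$S_i\geq-C\varepsilon\,w_i(z_i)$.
\end{lemma}

\begin{proof}
Let $B:=B_{3a}(z_i)$. There is nothing to prove if $q_i\geq0$ on $B\times B$. By \eqref{hbound} and interior gradient estimates,
\[
 |\Theta-q_i|=|(x-z_i)\cdot\nabla_xh+(y-z_i)\cdot\nabla_yh+ah|\leq C\varepsilon\qquad\text{on }B\times B .
\]
So if $q_i$ is negative at some point of $B\times B$, then $\Theta\leq C\varepsilon$ at that point. Harnack's inequality in each variable gives $\Theta\leq C\varepsilon$ on all of $B\times B$, and hence $|q_i|\leq C\varepsilon$ there.

We now compare $\mu_i$ with the equilibrium measure $\tilde\mu$ of $z_i+\overline{A_{\rho_{z_i}}}$. By \eqref{shape}, \eqref{wi} and the smoothness of $\mathcal R$ and $m$, the two graph functions and the two densities differ in norm by at most $Cw_i(z_i)$. Since $q_i$ is harmonic in each variable, its gradient is also $O(\varepsilon)$ near the supports. With \eqref{Jz} we conclude that
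\[
 S_i\geq\iint q_i\,d\tilde\mu\,d\tilde\mu-C\varepsilon\,w_i(z_i)=(z_i-z_0)\cdot\nabla E(z_i)-C\varepsilon\,w_i(z_i).
\]
The first term on the right is non-negative, because $E$ is convex and minimal at $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{large} and Proposition \ref{reduced} provide two distinct convex solutions $A_{\rm h}\subset A_{\rm e}$ with the stated properties. Let $A\neq A_{\rm e}$ be any solution. It contains no closed ball of radius $R$, and we must show that $A=A_{\rm h}$.

\underline{\it Step 1.}
We apply Lemma \ref{variation} with
\[
 X:=x-z_0\quad\text{on }\partial A',\qquad X:=z_i-z_0=(x-z_0)-(x-z_i)\quad\text{on }\partial A_i .
\]
The left-hand side equals $-n|A'|$. On the right-hand side, the pairs $(x,y)\in\partial A_i\times\partial A_i$ contribute $-S_i$. On the set $\mathcal P$ of all remaining pairs we use \eqref{dilation}. The result is
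\[
 n|A'|=\sum_iS_i+\iint_{\mathcal P}(aG+\Theta)\,d\mu\,d\mu+2\sum_i\int(x-z_i)\cdot\nabla w_i\,d\mu_i .
\]
The set $\mathcal P$ is the disjoint union of $\partial A'\times\partial A$ and the sets $\partial A_i\times(\partial A\setminus\partial A_i)$. Since $G\mu=1$ on $\partial A'$ and $\Theta\geq0$, it follows that
\[
 n|A'|\geq a\,\sigma(\partial A')+\int\theta\,d\mu'+\sum_i\Big(S_i+\int\big(aw_i+2(x-z_i)\cdot\nabla w_i\big)\,d\mu_i\Big).
\]
By \eqref{wi} and Lemma \ref{self}, the $i$-th summand is at least $(2c-C\varepsilon)w_i(z_i)$. We now fix $\varepsilon=\varepsilon(n)$ so small that
\begin{equation}\label{virial}
 n|A'|\geq a\,\sigma(\partial A')+\int\theta\,d\mu'+c\sum_iw_i(z_i).
\end{equation}

\underline{\it Step 2.}
With $\varepsilon$ fixed, the constants $\eta$ and $C_\varepsilon$ of Proposition \ref{volume} depend only on $n$. Combining that proposition with \eqref{virial}, we obtain
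\[
 \eta\,a\,\sigma(\partial A')+\Big(1-\frac{C_\varepsilon}{d_0}\Big)\int\theta\,d\mu'+c\sum_iw_i(z_i)\leq0 .
\]
Since $d_0\geq cr_\Omega$, every term is non-negative once $r_\Omega$ is large in terms of $n$. Therefore $A'$ is empty and $w_i(z_i)=0$ for each $i$. As $G>0$, the set $A$ is a single bubble, with $w_1=0$. By \eqref{shape}, $A=z_1+A_{\rho_{z_1}}$, and Proposition \ref{reduced} (ii) gives $z_1=z_0$. Thus $A=A_{\rm h}$, and the theorem follows on undoing the scaling.
\end{proof}

\begin{remark}\label{center}
Fix $\Omega$ and let $Q$ vary. The rescaled kernels $k_z$ depend smoothly on $Q$ and $D^2E>0$, so $A_{\rm h}$ depends smoothly on $Q$. By \eqref{expansion} and Harnack's inequality,
\[
 E(z)-J_\infty(0)=\big(\sigma(\partial B_a)^2+o(1)\big)\,h(z,z)\qquad\text{as }d(z)\to\infty .
\]
In the original variables, the center of $A_{\rm h}$ therefore asymptotically minimizes the Robin function $h(z,z)$ as $Q\to\infty$. In a bounded convex domain this function has a unique minimum point, the harmonic center \cite{CT1}. Hence $A_{\rm h}$ shrinks to that point.
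\end{remark}

\end{document}
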